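\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\RP}{\ensuremath{\mathrm{RP}}}
\newcommand{\Vick}[1]{\ensuremath{\mathrm{V}_{#1}}}
\newcommand{\F}[1]{\ensuremath{\mathcal{F}^{(#1)}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{False-name-proof Competitive Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a seller who offers identical units, in limited or unlimited supply, to unit-demand agents about whose values she knows nothing. Competitive auctions guarantee her a constant fraction of the best single-price revenue, but they assume that every agent bids once. We ask whether this guarantee survives when agents may bid under any number of false names.

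We first show that it does. We give a randomized auction that is exactly false-name-proof and $21$-competitive, with no restriction on the number or the range of the bids. Its main component earns a $1-15/\sqrt{k}$ fraction of the best single-price revenue from at least $k$ winners. Up to the constant $15$, this is optimal even among auctions that are merely truthful. We then show that agents must be assumed to average over the coin flips of the auction: for distributions over deterministic false-name-proof auctions, the best competitive ratio on $n$ bids is $\Theta(\log n)$.
\end{abstract}

\section{Introduction}

A seller on the Internet often knows very little about her customers. She may have no reliable estimate of what they are willing to pay, and she usually cannot tell whether two accounts belong to the same person. Each of these two difficulties has been studied for about twenty-five years.

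The first is the subject of \emph{competitive auctions}, introduced by Goldberg, Hartline and Wright \cite{GHW,GHKSW}. Such an auction learns a price from the bids themselves. It is truthful, and on every input it earns a constant fraction of the best revenue obtainable by selling at least two units at one price. The second is the subject of \emph{false-name-proof} mechanisms, introduced by Yokoo, Sakurai and Matsubara \cite{YSM}, in which no agent gains by bidding under several identifiers.

The two goals pull in opposite directions. An auction that learns its price from the bids must lower the price when many low bids arrive, so an agent is tempted to supply those bids herself. Randomization adds a second temptation, since every identifier may act as another lottery ticket. Consider the random sampling auction of \cite{GHW}, which splits the bids into two random halves and offers each half the optimal price for the other. Suppose that an agent of value $1$ faces one bid of $1$ and a hundred bids of $10^{-4}$. Bidding truthfully gives her expected utility at most $1/2$. Submitting two bids of $10^{-4}$ gives her more than $0.74$.

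This conflict has become a practical one in blockchain fee markets, where identifiers are free and users can split their bids \cite{LSZ,Yao}. The guarantees against splitting obtained there are approximate, and they assume independent, identically distributed values. To our knowledge, it has remained open whether any false-name-proof auction is competitive. The best ratio we know how to obtain from existing auctions is logarithmic in the number of bids, by running a Vickrey auction with a random supply.

\subsection{Our contributions}

Our first main contribution is an auction \RP{} that is false-name-proof for every supply. It selects a price by maximizing a perturbed estimate of the revenue, minus a penalty that is proportional to the price and has an exponentially distributed coefficient. False bids can lower the price. However, the exponential distribution ensures that the expected saving is never more than the false bids are expected to pay. A second perturbation makes this comparison valid at all price scales at once, so the range of the bids plays no role.

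Let $\F{k}$ be the best revenue from selling at least $k$ units at a single price, and let $b_1$ be the highest bid. We prove the following guarantees.
\begin{itemize}
\item For each $k$, a version of \RP{} earns at least $(1-15/\sqrt{k})\,\F{k}$.
\item A version with no parameter to tune earns at least $\F{1}-12\sqrt{\F{1}b_1}$.
\item A mixture of \RP{} with Vickrey auctions earns at least $\F{2}/21$.
\end{itemize}
The third statement answers the question above. The losses in the first two are optimal up to constant factors among all truthful auctions. Protection against false names therefore does not change the rate at which a seller can approach the optimal revenue.

As is usual for randomized mechanisms, agents in these results maximize expected utility. Our second contribution shows that this is necessary. If false names must be useless for every outcome of the coin flips, then the best competitive ratio on $n$ bids is $\Theta(\log n)$. Truthfulness alone exhibits no such gap, since the random sampling auction is competitive and is truthful for every outcome of its coins.

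\subsection{Related Work}

The benchmarks $\F{k}$, the use of random sampling, and the reduction of limited supply to the highest bids are all due to Goldberg et al.\ \cite{GHW,GHKSW}, and we use all three. The analysis of random sampling was sharpened in \cite{FFHK,AMS} and extended to general pricing problems by Balcan et al.\ \cite{BBHM}. The optimal competitive ratio for truthful auctions is approximately $2.42$. The lower bound appears in \cite{GHKSW}, and Chen, Gravin and Lu \cite{CGL} proved the upper bound. These works all assume one bid per agent.

Work on false-name bids has mostly concerned welfare in combinatorial auctions \cite{YSM,ICO}. Iwasaki et al.\ \cite{IKSY} make additional identifiers unprofitable in procurement by adding a penalty to the objective. Their penalties are deterministic and depend on the number of winning identifiers, whereas ours is random and depends on the price. For a single unit, Pan et al.\ \cite{PMSM} show that the second-price auction is the only symmetric, truthful and Sybil-proof mechanism that always allocates. Mazorra \cite{Mazorra} shows that Shapley cost sharing, on which several competitive auctions are built, can be manipulated with false names. Zhang et al.\ \cite{ZLS} recently proved that the adaptive clinching auction resists the splitting of budgets. None of these papers gives a prior-free revenue guarantee.

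Closest to our setting is the work of Lavi, Sattath and Zohar \cite{LSZ}. They propose charging the empirically optimal price as a fee rule for Bitcoin, and observe that users can gain by shading or splitting their bids. Yao \cite{Yao} shows that for i.i.d.\ values the average gain vanishes as the market grows. Their rule also resists false bids by the \emph{seller}, which we do not consider. Approximate resistance to groups of bidders was obtained by Goldberg and Hartline \cite{GH} and, through differential privacy, by McSherry and Talwar \cite{MT}. Our incentive guarantee is exact and holds for every profile and any number of false names.

Several of our tools come from learning and privacy. Comparing two maximizers by shifting exponential noise goes back to Kalai and Vempala \cite{KV}. Treating each price at its own scale is the theme of Bubeck et al.\ \cite{BDHN}. The Poisson perturbation below is a price-scaled form of the Gumbel process \cite{MTM}, and it is stable in the same way as the exponential mechanism \cite{MT}.

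\section{Preliminaries}

The seller has $\ell\in\{1,2,\dots\}\cup\{\infty\}$ identical units. The case $\ell=\infty$ is that of a \emph{digital good}. A \emph{bid} consists of an identifier from $\mathbb{N}$ and a positive amount, and we often write a bid for its amount. A \emph{profile} is a finite set of bids with distinct identifiers. Bids are ranked by decreasing amount, with ties broken by identifier, and $b_1\ge b_2\ge\dots\ge b_n$ denote the ranked amounts. For a set $A$ of bids, $n_A(p)$ is the number of bids in $A$ of amount at least $p$. We write $A+z$ and $A-z$ for adding and removing a bid, and $x^+=\max(x,0)$.

An \emph{auction} selects, possibly at random, at most $\ell$ winning bids from each profile. A winning bid pays a nonnegative price not exceeding its amount, and a losing bid pays nothing. The seller is committed to these rules.

An \emph{agent} has a private value $v>0$ for obtaining a unit and no use for further units. She may submit any finite set $Z$ of bids under identifiers that nobody else uses. Her utility is $v$ if some bid of $Z$ wins and $0$ otherwise, minus the total payment of $Z$. As in \cite{YSM}, all payments are binding; see \cite{GC} for a model in which bids can be withdrawn.

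\begin{definition}
An auction is \emph{false-name-proof} if, for every profile $B$ of other agents' bids and every value $v$, a single bid of amount $v$, under any unused identifier, has expected utility at least that of every set $Z$. It is \emph{truthful} if this holds for every $Z$ with $|Z|\le1$. It is \emph{universally} false-name-proof (or truthful) if it is a probability distribution over deterministic auctions with that property.
\end{definition}

A fixed mixture of false-name-proof auctions is again false-name-proof.

\subsection{Revenue and Competitiveness}

No truthful auction can compete with selling one unit at the price $b_1$, so the standard benchmarks require several winners.

\begin{definition}[\cite{GHKSW}]
For $k\ge1$, let $\F{k}=\max\{\,j b_j : k\le j\le\min(n,\ell)\,\}$, where the maximum of the empty set is $0$. An auction is \emph{$\beta$-competitive} if its expected revenue is at least $\F{2}/\beta$ on every profile.
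\end{definition}

In the \emph{Vickrey auction} $\Vick{m}$, the $\min(m,\ell)$ highest bids win and pay the highest losing amount, or $0$ if no bid loses. We record two standard facts about it.

\begin{lemma}\label{lem:vickrey}
$\Vick{m}$ is false-name-proof. If $t\ge1$, $2^t\le j<2^{t+1}$ and $j\le\min(n,\ell)$, then $\Vick{2^t-1}$ earns at least $jb_j/a_t$, where $a_t=2+1/(2^t-1)$.
\end{lemma}

\begin{proof}
We may assume $m\le\ell$. Let $x$ be the $m$-th highest bid of the other agents, or $0$ if there is none. If our agent has a winning bid, then at most $m-1$ of the others win, so she pays at least $x$. Bidding truthfully gives her $(v-x)^+$. For the second claim, the revenue is $(2^t-1)b_{2^t}\ge(2^t-1)b_j$, and $j\le2^{t+1}-1=a_t(2^t-1)$.
\end{proof}

\section{A Random Penalty Mechanism}

In this section, we define the auction \RP{}, prove that it is false-name-proof, and bound its revenue. We then show that the bounds are tight up to constants.

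\subsection{The Mechanism \RP}

The auction $\RP_r$ has an integer parameter $r\ge1$. It draws the following independent random objects once, and uses them for all bids:
\begin{enumerate}
\item a sequence of \emph{colors} $c_1,c_2,\dots$, independent and uniform in $\{\mathsf S,\mathsf T,\mathsf U\}$;
\item a \emph{penalty coefficient} $s\ge0$, with density $\frac13e^{-s/3}$;
\item a Poisson process $\X$ of points $(p,\xi)\in(0,\infty)\times\mathbb{R}$, with intensity $p^{-1}e^{-\xi}\,dp\,d\xi$. We call $p$ the \emph{price} of the point and $\xi$ its \emph{noise}.
\end{enumerate}

Let $S$ and $T$ be sets of bids, and let $f\ge0$. The \emph{cap} $h(T)$ is the $r$-th highest amount in $T$, or $0$ if $|T|<r$. A point $(p,\xi)\in\X$ is a \emph{candidate} if $p\le h(T)$, that is, if $n_T(p)\ge r$. Its \emph{score} is
\begin{equation}\label{eq:score}
p\cdot\bigl(n_S(p)+\xi\bigr)-s\cdot\max(p,f).
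\end{equation}
Let $P(S,T,f)$ be the price of the candidate of highest score, with ties broken in favor of the higher price. If there is no candidate, let $P(S,T,f)=0$. Finally, let
\[
\Pi(S,T,f)=\max\bigl(P(S,T,f),f\bigr).
\]

Given a profile, $\RP_r$ proceeds as follows.
\begin{enumerate}
\item The set $W$ of the $\min(n,\ell)$ highest bids is \emph{eligible}, and all other bids lose. The \emph{floor} is $f=b_{\ell+1}$, or $f=0$ if $n\le\ell$.
\item For each $z\in W$, rank the bids of $W-z$ and give the $j$-th of them the color $c_j$. Let $S$ and $T$ be the sets of bids colored $\mathsf S$ and $\mathsf T$. The \emph{offer} to $z$ is $\Pi(S,T,f)$. The bid $z$ wins, and pays its offer, if and only if its amount is at least its offer.
\end{enumerate}

A best candidate exists whenever $h=h(T)>0$. Indeed, almost surely the following two statements hold for all $h,y,m>0$. First, there are points with $p\le h$ and $\xi>m$, because $\int_0^h dp/p=\infty$. Second, only finitely many points satisfy $p\le h$ and $p(m+\xi)>y$, because $\int_0^he^{m-y/p}\,dp/p<\infty$. Every score lies between $p(\xi-s)-sf$ and $p(|S|+\xi)-sf$. Hence some score exceeds $-sf$, and for each $y>0$ only finitely many exceed $y-sf$. We discard the null set on which the two statements fail.

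We write $\Pi(A,f)$ for the offer computed from a set $A$ of other eligible bids. Its distribution does not change if colors are drawn independently for the \emph{bids} of $A$ instead of for their ranks. We use this description whenever only the distribution of a single offer matters.

\begin{example}
Let $f=0$, and suppose that only two candidates matter. They have prices $1$ and $\varepsilon<1$ and scores $\alpha-s$ and $\alpha'-\varepsilon s$, where $\alpha>\alpha'$. The low price is selected when $s$ exceeds $(\alpha-\alpha')/(1-\varepsilon)$. Call the probability of this event $x$. Deleting a bid of amount $\varepsilon$ from $S$ raises this threshold by $\varepsilon/(1-\varepsilon)$, and so lowers $x$ by at most $x\varepsilon/(3(1-\varepsilon))$. That bid therefore saves an agent of high value at most $x\varepsilon/3$. This is a third of the expected payment of a bid of amount $\varepsilon$ facing the same price distribution, however small $x$ and $\varepsilon$ are.
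\end{example}

\subsection{Analysis of \RP}

We first show that several identifiers do not provide several lottery tickets. This is the reason for attaching colors to ranks.

\begin{lemma}\label{lem:uniform}
Fix all random choices, and let $z\le w$ be eligible bids. If $z$ wins, then $w$ wins and pays the same price.
\end{lemma}

\begin{proof}
When a set $A$ is colored by rank, $n_S(p)$ and $n_T(p)$ count the occurrences of $\mathsf S$ and $\mathsf T$ among the first $n_A(p)$ colors. We have $n_{W-w}(p)=n_{W-z}(p)$ for $p\le z$, and $n_{W-w}(p)\le n_{W-z}(p)$ for $p>z$. Now pass from the computation for $z$ to the one for $w$. Points of price at most $z$ keep their candidacy and their score. Other points can only lose candidacy or score. Since $z$ wins, either its best candidate has price at most $z$ or it has no candidate. In both cases $w$ receives the same offer.
\end{proof}

Thus all winners pay one price, although a losing bid may exceed that price. Next, we identify changes that cannot lower an offer.

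\begin{lemma}\label{lem:monotone}
Fix $s$ and $\X$.
\begin{enumerate}
\item[(a)] If $T\subseteq T'$, then $\Pi(S,T,f)\le\Pi(S,T',f)$.
\item[(b)] If $f\le f'$, and $S',T'$ are obtained from $S,T$ by deleting bids of amount at most $f'$, then $\Pi(S,T,f)\le\Pi(S',T',f')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), no score changes, and every new candidate has a higher price than all old ones. In (b), the claim is immediate if $P(S,T,f)\le f'$. Otherwise, the best candidate has price above $f'$, so it keeps its candidacy and its score. No point gains either, so it remains the best candidate.
\end{proof}

A false bid can therefore help only by entering $S$. The next lemma is the central step. It bounds the benefit of any number of such bids by what they would pay at the resulting price.

\begin{lemma}\label{lem:gain}
Fix $\X$, $T$, $f$, and sets $S_0\subseteq S_1$. For $i\in\{0,1\}$, let $P_i=P(S_i,T,f)$ and $\Pi_i=\Pi(S_i,T,f)$, viewed as functions of $s$. Then, for every $v>0$,
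\[
\E_s\bigl[(v-\Pi_1)^+-(v-\Pi_0)^+\bigr]\;\le\;\tfrac13\,\E_s\bigl[P_1\cdot n_{S_1\setminus S_0}(P_1)\bigr].
\]
\end{lemma}

\begin{proof}
If there is no candidate, both sides are $0$. Otherwise, let $\Phi_i(s)$ be the highest score with respect to $S_i$. By \eqref{eq:score}, $\Phi_i$ is a maximum of affine functions of $s$ with bounded slopes. It is therefore convex and Lipschitz, and $-\Pi_i(s)$ is a subgradient at $s$. In particular, $\Pi_i$ is nonincreasing, and $\Delta=\Phi_1-\Phi_0$ satisfies $\Delta'=\Pi_0-\Pi_1$ almost everywhere.

Passing from $S_0$ to $S_1$ raises the score of a point of price $p$ by exactly $p\cdot n_{S_1\setminus S_0}(p)$. Applying this to the two maximizers gives
\begin{equation}\label{eq:delta}
0\le\Delta(s)\le P_1(s)\cdot n_{S_1\setminus S_0}(P_1(s))\le h(T)\,|S_1|.
\end{equation}

Let $\sigma=\inf\{s\ge0:\Pi_1(s)\le v\}$. For $s<\sigma$, we have $(v-\Pi_1)^+=0$, so the difference on the left side of the claim is at most $0$. This proves the claim if $\sigma=\infty$. For $s>\sigma$, the difference is at most $(v-\Pi_1)-(v-\Pi_0)=\Delta'(s)$. Integrating by parts, the left side is at most
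\[
\int_\sigma^\infty\Delta'(s)\,\tfrac13e^{-s/3}\,ds
=-\tfrac13e^{-\sigma/3}\Delta(\sigma)+\tfrac13\int_\sigma^\infty\Delta(s)\,\tfrac13e^{-s/3}\,ds
\le\tfrac13\,\E_s[\Delta].
\]
The claim follows from \eqref{eq:delta}.
\end{proof}

A false bid does not actually face the price that it helped to create, since its own offer is computed without it. The Poisson noise ensures that this reduces its payment by at most a constant factor.

\begin{lemma}\label{lem:pay}
Fix $s$, $S$, $T$, $f$, and a bid $z\notin S$. Let $P^-=P(S,T,f)$ and $P^*=P(S+z,T,f)$. Then
\[
\E_\X\bigl[P^-\,\ind{P^-\le z}\bigr]\;\ge\;e^{-1}\,\E_\X\bigl[P^*\,\ind{P^*\le z}\bigr].
\]
\end{lemma}

\begin{proof}
We use the Mecke equation \cite[Theorem 4.1]{LP}: for a Poisson process $\X$ of intensity $\lambda$ and a measurable $g\ge0$, we have $\E\sum_{x\in\X}g(x,\X\setminus\{x\})=\int\E\,g(x,\X)\,\lambda(dx)$.

Let $q^-(p,\xi)$ be the probability that an additional point $(p,\xi)$ beats every candidate of $\X$ when scores are computed from $S$. Define $q^*(p,\xi)$ in the same way for $S+z$. The Mecke equation gives
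\[
\E_\X\bigl[P^-\,\ind{P^-\le z}\bigr]=\int_0^{\min(z,h(T))}\int_{-\infty}^{\infty}q^-(p,\xi)\,e^{-\xi}\,d\xi\,dp,
\]
and likewise for $P^*$ and $q^*$.

For $p\le z$, the score of $(p,\xi+1)$ with respect to $S$ equals the score of $(p,\xi)$ with respect to $S+z$. No point of $\X$ scores higher with respect to $S$ than with respect to $S+z$. Hence $q^-(p,\xi+1)\ge q^*(p,\xi)$. Substituting $\xi+1$ for $\xi$ in the inner integral proves the claim.
\end{proof}

\begin{theorem}\label{thm:fnp}
For every $r$ and every supply $\ell$, the auction $\RP_r$ is universally truthful and false-name-proof.
\end{theorem}

\begin{proof}
Fix the profile $B$ of the other agents and a value $v$. Let $B_0$ consist of the $\ell-1$ highest bids of $B$, or all of $B$ if there are fewer. Let $f_0$ be the $\ell$-th highest amount in $B$, or $0$ if $|B|<\ell$.

If a single additional bid is eligible, its offer is $\Pi(B_0,f_0)$, which does not depend on the bid. If it is not eligible, its amount is at most $f_0\le\Pi(B_0,f_0)$. So for every outcome of the coins, a single bid wins if it is above $\Pi(B_0,f_0)$, loses if it is below, and pays $\Pi(B_0,f_0)$ when it wins. This proves universal truthfulness, and shows that the truthful expected utility is $\E(v-\Pi(B_0,f_0))^+$.

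Now let the agent submit a set $Z$. If no bid of $Z$ is eligible, her utility is $0$. Otherwise, let $w$ be her highest eligible bid, and let $Y$ be the set of her other eligible bids. Let $A$ be the set of eligible bids of $B$, and let $f$ be the floor. Write $\mathrm{pay}_z$ for the expected payment of $z\in Y$. By Lemma~\ref{lem:uniform}, she obtains a unit exactly when $w$ wins. Her expected utility is therefore at most
\begin{equation}\label{eq:attack}
\E\bigl(v-\Pi(A\cup Y,f)\bigr)^+-\sum_{z\in Y}\mathrm{pay}_z .
\end{equation}

We first bound the benefit of $Y$. Color the bids of $A\cup Y$ independently, and let $S$ and $T$ be the resulting sets. Put $P=P(S,T,f)$ and $\mu_z=\E\bigl[P\,\ind{P\le z}\mid z\in S\bigr]$ for $z\in Y$. We apply Lemma~\ref{lem:gain} with $S_0=S\cap A$ and $S_1=S$, and then Lemma~\ref{lem:monotone}(a). Since each $z\in Y$ lies in $S$ with probability $1/3$, we obtain
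\begin{align}
\E\bigl(v-\Pi(S,T,f)\bigr)^+
&\le\E\bigl(v-\Pi(S\cap A,T,f)\bigr)^++\tfrac13\,\E\bigl[P\cdot n_{S\cap Y}(P)\bigr]\notag\\
&\le\E\bigl(v-\Pi(S\cap A,T\cap A,f)\bigr)^++\tfrac19\sum_{z\in Y}\mu_z .\label{eq:benefit}
\end{align}

Next, we bound the cost of $Y$. The offer to $z\in Y$ is computed from $(A\cup Y)-z+w$. With probability $1/3$, the bid $w$ is colored $\mathsf U$ in this computation. Conditioned on that event, the two sets that determine the offer are distributed as $(S-z,T)$ is, conditioned on $z\in S$. Since $z$ is eligible, we have $z\ge f$. So whenever the selected price is at most $z$, the bid $z$ wins and pays at least that price. Lemma~\ref{lem:pay} now gives
\[
\mathrm{pay}_z\ge\frac{\mu_z}{3e}\ge\frac{\mu_z}{9}.
\]
Together with \eqref{eq:benefit}, this shows that \eqref{eq:attack} is at most $\E(v-\Pi(A,f))^+$.

Finally, since $w$ is eligible, at most $\ell-1$ bids of $B$ are eligible. Hence $A\subseteq B_0$, every bid of $B_0\setminus A$ has amount at most $f$, and $f_0\le f$. Color $B_0$ independently and restrict the coloring to $A$. Lemma~\ref{lem:monotone}(b) gives $\E(v-\Pi(A,f))^+\le\E(v-\Pi(B_0,f_0))^+$, which is the truthful utility.
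\end{proof}

\subsection{The Revenue of \RP}

Fix a profile with eligible set $W$ and floor $f$. For the analysis, color all bids of $W$ independently, obtaining a partition $(S,T,U)$. Let $P=P(S,T,f)$, $\Pi=\Pi(S,T,f)$ and $h=h(T)$.

The offer to a bid $z\in W$ is distributed as $\Pi$ is, conditioned on $z\in U$. That event has probability $1/3$, and all eligible bids are at least $f$. The expected revenue of $\RP_r$ is thus
\begin{equation}\label{eq:rev}
3\,\E\bigl[\Pi\cdot n_U(\Pi)\bigr]\;\ge\;3\,\E\bigl[P\cdot n_U(P)\bigr].
\end{equation}
Let $N(p)=n_{W\setminus T}(p)$ and $M=\max_{0\le p\le h}pN(p)$. Both are determined by $T$.

\begin{lemma}\label{lem:rev}
$2\,\E\bigl[P\cdot n_U(P)\mid T\bigr]\ge M-7\sqrt{Mh}$.
\end{lemma}

\begin{proof}
All expectations in this proof are conditioned on $T$, so each bid of $W\setminus T$ lies in $S$ or $U$ with probability $1/2$, independently. The claim is trivial if $M\le49h$. Otherwise, $h>0$ and $h\ge f$. Let $J=\lfloor M/h\rfloor\ge49$, so that $h\le M/J$.

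We first show that $P$ is a good price for $S$. Let $p^\circ\le h$ attain $M$. Among the points with price in $[e^{-1/J}p^\circ,p^\circ]$, take the one with the largest noise $\xi^\circ$. Then $\Pr[\xi^\circ\le-x]=\exp(-e^x/J)$, and so
\[
\E(-\xi^\circ)^+=\int_0^\infty\exp(-e^x/J)\,dx\le\ln J+\int_0^\infty e^{-1-y}\,dy\le\ln J+\tfrac12 .
\]
This point is a candidate, and its score is at least
\[
(1-1/J)\,p^\circ n_S(p^\circ)-h(-\xi^\circ)^+-sh.
\]
On the other hand, the highest score is at most $P\,n_S(P)+\sum p\,\xi^+$, where the sum is over all candidates $(p,\xi)$. This sum has expectation $\int_0^h\!\int_0^\infty\xi e^{-\xi}\,d\xi\,dp=h$. Using $\E[p^\circ n_S(p^\circ)]=M/2$ and $\E[s]=3$, we obtain
\begin{equation}\label{eq:sample}
\E\bigl[P\,n_S(P)\bigr]\ge\Bigl(1-\frac1J\Bigr)\frac M2-h\Bigl(\ln J+\frac92\Bigr)\ge\frac M2-\frac MJ(\ln J+5).
\end{equation}

We next compare $S$ with $U$. Let $H_j$ be the number of bids in $S$ minus the number in $U$, among the $j$ highest bids of $W\setminus T$. This is a simple random walk, which we extend to all $j\ge0$. Since $P\le M/J$ and $P\,N(P)\le M$, we have
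\[
P\cdot\bigl(n_S(P)-n_U(P)\bigr)=P\cdot H_{N(P)}\le MQ,
\qquad\text{where } Q=\sup_{j\ge0}\frac{H_j^+}{\max(j,J)} .
\]
The sequence $H_j$ is a martingale, and $H_j/j$ is a reverse martingale. Also, $\E[(H_J^+)^2]=J/2$ by symmetry. Doob's $L^2$ inequality, applied to the positive parts on the ranges $j\le J$ and $j\ge J$, gives $\E[Q^2]\le2/J+2/J$. Hence $\E[Q]\le2/\sqrt J$. Combining this with \eqref{eq:sample},
\[
2\,\E\bigl[P\,n_U(P)\bigr]\ge M-\frac{M}{\sqrt J}\Bigl(4+\frac{2(\ln J+5)}{\sqrt J}\Bigr).
\]
The expression in parentheses decreases in $J$ and is below $6.6$ at $J=49$. Moreover, $M/h<J+1\le\frac{50}{49}J$, so $M/\sqrt J\le1.02\sqrt{Mh}$. The claim follows.
\end{proof}

\begin{theorem}\label{thm:rev}
For every supply and every profile, the following hold.
\begin{enumerate}
\item[(a)] For every $k\ge1$, the expected revenue of $\RP_{\lceil k/4\rceil}$ is at least $(1-15/\sqrt k)\,\F{k}$.
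\item[(b)] The expected revenue of $\RP_1$ is at least $\F{1}-12\sqrt{\F{1}b_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:rev} and Lemma~\ref{lem:rev}, the expected revenue is at least
\begin{equation}\label{eq:master}
\tfrac32\,\E\bigl(M-7\sqrt{Mh}\bigr)^+ .
\end{equation}
In each part we may assume that the benchmark is positive, say equal to $jb_j$. Let $N^*$ be the number of the $j$ highest bids that are not in $T$. Then $\E[N^*]=2j/3$, and $M\ge b_jN^*$ whenever $h\ge b_j$.

(a) We may assume $k>225$. Let $r=\lceil k/4\rceil$. Let $G$ be the event that $T$ contains at least $r$ of the $k$ highest bids, but at most $r-1$ of the $2r-1$ highest bids. Since $k/4\le r\le(k+3)/4$, Hoeffding's inequality gives
\[
\Pr[\overline G]\le e^{-(k+6)/72}+e^{-(k-2)/36}\le\frac{2}{3\sqrt k}.
\]
For the last step, note that $\sqrt k$ times the middle expression is decreasing for $k\ge225$, and is below $0.64$ at $k=225$.

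On $G$, we have $h\ge b_k\ge b_j$. We also have $N(h)\ge r$, so $M\ge rh$ and $7\sqrt{Mh}\le14M/\sqrt k$. Hence \eqref{eq:master} is at least
\[
\frac32\Bigl(1-\frac{14}{\sqrt k}\Bigr)b_j\Bigl(\frac{2j}3-j\Pr[\overline G]\Bigr)
\ge\Bigl(1-\frac{14}{\sqrt k}\Bigr)\Bigl(1-\frac1{\sqrt k}\Bigr)jb_j
\ge\Bigl(1-\frac{15}{\sqrt k}\Bigr)\F{k}.
\]

(b) We always have $Mh\le\F{1}b_1$. With $r=1$, we have $h\ge b_j$ unless none of the $j$ highest bids is in $T$, which has probability $(2/3)^j$. Since $j(2/3)^j\le8/9$ for all integers $j\ge1$, it follows that $\E[M]\ge\frac23\F{1}-\frac89b_j$. As $b_j\le\sqrt{\F{1}b_1}$, the bound \eqref{eq:master} is at least $\F{1}-(\frac43+\frac{21}2)\sqrt{\F{1}b_1}$.
\end{proof}

When the benchmark sells only a few units, Vickrey auctions already do well. Mixing them with \RP{} gives our main result.

\begin{theorem}\label{thm:main}
For every supply $\ell$, there is a false-name-proof auction that is $21$-competitive.
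\end{theorem}

\begin{proof}
Let $a_1,\dots,a_8$ be as in Lemma~\ref{lem:vickrey}, and let $a^*=(1-15/\sqrt{512})^{-1}$. Then
\[
\beta:=a_1+\dots+a_8+a^*<17.61+2.97<21.
\]
Run $\Vick{2^t-1}$ with probability $a_t/\beta$ for $t=1,\dots,8$, and run $\RP_{128}$ with probability $a^*/\beta$. This mixture is false-name-proof by Lemma~\ref{lem:vickrey} and Theorem~\ref{thm:fnp}.

Suppose that $\F{2}=jb_j>0$ with $2\le j\le\min(n,\ell)$. If $j<512$, one of the Vickrey auctions contributes at least $\F{2}/\beta$ by Lemma~\ref{lem:vickrey}. Otherwise $\F{2}=\F{512}$, and $\RP_{128}$ contributes at least $\F{2}/\beta$ by Theorem~\ref{thm:rev}(a).
\end{proof}

\subsection{A Matching Lower Bound}

The losses in Theorem~\ref{thm:rev} cannot be avoided even if agents have only one identifier. This follows from the usual method \cite{GHKSW} of drawing values for which all prices are equally good.

\begin{theorem}\label{thm:tight}
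Let $\ell\ge2k$. Every truthful auction has a profile of $2k$ bids on which its expected revenue is at most $(1-\frac1{5\sqrt k})\F{k}$. It also has such a profile on which its expected revenue is at most $\F{1}-\frac16\sqrt{\F{1}b_1}$.
\end{theorem}

\begin{proof}
Draw $2k$ values independently and uniformly from $\{1,2\}$. Fix all bids but one, and let $x_v$ and $y_v$ be the winning probability and the expected payment of the remaining bid when its amount is $v$. Then $y_1\le x_1$, and truthfulness gives $2x_2-y_2\ge2x_1-y_1$. Hence $y_1+y_2\le2x_2\le2$. The expected revenue is therefore at most $2k$.

If $K$ of the values equal $2$, then $\F{1}=\F{k}=2k+2(K-k)^+$. The expectation of this quantity is $2k+k\binom{2k}{k}4^{-k}\ge2k+\sqrt k/2$. Both claims follow by averaging, where the second uses $\F{1}b_1\le8k$.
\end{proof}

\section{Universally False-name-proof Auctions}

The auction \RP{} is truthful for every outcome of its coins, but it deters false names only in expectation. We now show that every competitive auction for a digital good must rely on expectations in this way. Throughout this section, $\ell=\infty$. Auctions may treat different identifiers differently, so the argument covers random partitions of the identifiers.

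\subsection{Thresholds of Deterministic Auctions}

Fix a deterministic false-name-proof auction. For a profile $B$, let $\theta(B)\in[0,\infty]$ be the infimum of the total payment of $Z$, over all sets $Z$ of additional bids such that some bid of $Z$ wins in $B\cup Z$.

A truthful agent of value $v$ must obtain utility at least $v-\theta(B)$, and she cannot win for less than $\theta(B)$. Therefore, a single bid added to $B$ wins if its amount exceeds $\theta(B)$, and it pays exactly $\theta(B)$ whenever it wins.

\begin{lemma}\label{lem:threshold}
Let $B$ be a profile.
\begin{enumerate}
\item[(a)] If $z$ is an additional bid with $z<\theta(B)/2$, then $\theta(B+z)\ge\theta(B)$.
\item[(b)] For each amount $x$, there is at most one unused identifier for which the bid $z$ of amount $x$ wins in $B+z$ and pays more than $2\theta(B+z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\theta(B+z)<\theta(B)$, and fix an amount $x>\max(z,\theta(B+z))$. Let $w$ be any bid of amount $x$ whose identifier is not used in $B+z$. In $B+z+w$, the bid $w$ wins and pays less than $\theta(B)$. By the definition of $\theta(B)$, the bid $z$ must also pay something. So $z$ wins, and $\theta(B+w)\le z$. Now take two such bids $w,w'$ with different identifiers. Both win in $B+w+w'$, and together they pay at most $2z<\theta(B)$. This is a contradiction.

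(b) Suppose that $z$ and $z'$ are two such bids. Then $\theta(B)\le x$, and both $\theta(B+z)$ and $\theta(B+z')$ are less than $\theta(B)/2$. So both bids win in $B+z+z'$, and together they pay less than $\theta(B)$. This is again a contradiction.
\end{proof}

\subsection{A Logarithmic Lower Bound}

By Lemma~\ref{lem:threshold}(a), a threshold that is too high for the next group of bids can never come down again. We present groups of decreasing amounts separated by random gaps. Earning a large share of one group then carries a proportional risk of losing all later groups.

\begin{theorem}\label{thm:universal}
Let $k\ge1$ and $n\ge64k$. Suppose that a universally false-name-proof auction earns at least $\F{k}/\beta$ in expectation on every profile of at most $n$ bids. Then
\[
\beta\ge\frac{L}{22},\qquad\text{where } L=\Bigl\lfloor\frac{\log_2(n/k)-1}{5}\Bigr\rfloor .
\]
Conversely, for each $n\ge2$, some universally false-name-proof auction is $(2\log_2n+2)$-competitive on profiles of at most $n$ bids.
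\end{theorem}

\begin{proof}
For the upper bound, run $\Vick{2^t-1}$ with probability proportional to $a_t$, for $1\le t\le\log_2n$. Lemma~\ref{lem:vickrey} applies, and these $a_t$ sum to at most $2\log_2n+2$.

For the lower bound, let $D_1,D_2,\dots$ be independent, with $\Pr[D_j=d]=2^{-d}$ for $d\ge1$. Put $v_1=1$ and $v_{j+1}=2^{-D_j}v_j$. The group $G_j$ consists of $k2^j/v_j$ bids of amount $v_j$, and $I_j=G_1\cup\dots\cup G_j$. Then $|I_j|\le2|G_j|$, the amounts in $I_j$ sum to less than $k2^{j+1}$, and $\F{k}\ge k2^j$ on $I_j$. To choose identifiers, reserve disjoint pools of $2L$ identifiers, one for each pair $(j,t)$. The $t$-th bid of $G_j$ draws its identifier from that pool, uniformly and independently.

Fix a deterministic false-name-proof auction, and let $R_j\le2$ be its revenue on $I_j$ divided by $k2^j$. We claim that
\begin{equation}\label{eq:eleven}
\E\sum_{j=1}^LR_j\le11 .
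\end{equation}
Let $\tau$ be the first $j$ with $v_{j+1}<\theta(I_j)/2$, or $\infty$ if there is none. We bound three contributions separately.

First, call a bid \emph{exceptional in $I_j$} if it wins in $I_j$ and pays more than $2\theta(I_j)$. Condition on all amounts and on all other identifiers. By Lemma~\ref{lem:threshold}(b), a given bid is exceptional in $I_j$ with probability at most $1/(2L)$. Exceptional bids thus contribute at most $1/L$ to each $\E[R_j]$, and at most $1$ in total.

Second, consider the remaining bids for $j\le\tau$. Each of them pays at most $2\theta(I_j)$, so their contribution to $R_j$ is at most
\[
\min\Bigl(2,\frac{4\theta(I_j)}{v_j}\Bigr)\le8\min\Bigl(1,\frac{\theta(I_j)}{2v_j}\Bigr)\le8\Pr\bigl[v_{j+1}<\theta(I_j)/2\bigm| I_j\bigr].
\]
The last step holds because $D_j$ is independent of $I_j$, and $\Pr[2^{D_j}>y]\ge\min(1,1/y)$ for all $y>0$. The event $\tau\ge j$ is determined by $I_j$. So these contributions have total expectation at most $8\sum_j\Pr[\tau=j]\le8$.

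Third, let $j>\tau$. By repeated use of Lemma~\ref{lem:threshold}(a), adding any subset of $I_j\setminus I_\tau$ to $I_\tau$ leaves the threshold above $2v_{\tau+1}$. Hence no bid of $I_j\setminus I_\tau$ wins in $I_j$, and $R_j\le2^{\tau+1-j}$. These terms sum to at most $2$. This proves \eqref{eq:eleven}.

By averaging, \eqref{eq:eleven} also holds for every universally false-name-proof auction. By Markov's inequality, $D_1+\dots+D_{L-1}\le4L$ with probability at least $1/2$. In that case $|I_L|\le2k\cdot2^{5L}\le n$, so the assumed guarantee applies to each of $I_1,\dots,I_L$. The left side of \eqref{eq:eleven} is therefore at least $L/(2\beta)$, and $\beta\ge L/22$.
\end{proof}

\section{Concluding remarks}

We have shown that prior-free revenue maximization is compatible with exact false-name-proofness. The auction \RP{} lets bids influence the price, but charges them at least what that influence is worth to anyone who might have submitted them. It yields a constant competitive ratio for every supply, and it approaches the optimal single-price revenue at the best rate available to truthful auctions. For auctions that must deter false names on every outcome of their coins, the optimal ratio is logarithmic.

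We have not tried to optimize the constants. The best competitive ratio of a false-name-proof auction for a digital good lies between the truthful optimum of about $2.42$ and $21$, and we do not know whether it is strictly larger than the former. Our proofs also use that an agent wants only one unit, since an agent who buys many units benefits many times from each price reduction. It would be interesting to know which revenue guarantees are possible for such agents, or when several different goods are for sale.

\end{document}
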